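\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\id}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\wc}{\xrightarrow{\mathcal D}}
\newcommand{\wcs}{\xrightarrow{\mathcal D^*}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Necessary and sufficient conditions for uniform asymptotic normality of weighted sums of linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

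\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2,\dots$ be a linear process with a square summable filter and i.i.d.\ innovations of finite variance. For each $1<q<\infty$ we give necessary and sufficient conditions for the normalized sums $\sum_{i=1}^nX_if(i/n)$ to converge in outer distribution, uniformly over the unit ball of the functions $f$ of bounded $q$-variation. Short, long and negative memory are all covered. The main tool is a two-sided Rosenthal inequality for the dual of the $q$-variation norm. Applications to regression and to change point detection are included.
\end{abstract}

\section{Introduction}

Let $(\eta_j)_{j\in\ZZ}$ be independent identically distributed random variables with $\EE\eta_0=0$ and $\EE\eta_0^2=1$, called \emph{innovations}. A \emph{filter} is a non-zero square summable real sequence $\psi=(\psi_j)_{j\in\ZZ}$. Together they define the \emph{linear process}
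$$
X_i=\sum_{j\in\ZZ}\psi_j\eta_{i-j},\qquad i\in\ZZ .
$$
Put $S_n:=X_1+\dots+X_n$ and $\sigma_n:=(\EE S_n^2)^{1/2}$. We have $\sigma_n>0$, since otherwise $\psi$ would be periodic. For $f\colon[0,1]\to\RR$ consider the weighted sum
$$
\nu_n(f):=\sum_{i=1}^nX_if\Big(\frac in\Big)=\sum_{k\in\ZZ}a_{nk}(f)\eta_k,
\qquad a_{nk}(f):=\sum_{i=1}^n\psi_{i-k}f\Big(\frac in\Big).
$$
Let $\cF_q$ be the unit ball of the space $\cW_q$ of functions of bounded $q$-variation on $[0,1]$, and let $\ell^\infty(\cF_q)$ be the space of bounded functions on $\cF_q$ with the supremum norm.

Norvai\v sa and Ra\v ckauskas \cite[Theorem 1]{NR19} proved that $n^{-1/2}\nu_n$ converges in outer distribution in $\ell^\infty(\cF_q)$ when $q<2$ and the filter is one-sided, absolutely summable and has non-zero sum. Here these assumptions are dropped, and we determine exactly when convergence takes place. The answer involves the numbers
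$$
\alpha_{nk}:=\sup\{|a_{nk}(f)|\colon f\in\cF_q\},
$$
which measure the largest effect of the $k$th innovation. Our main result is the following.

\begin{theorem}\label{main}
Let $1<q<\infty$ and $p^{-1}+q^{-1}=1$. The sequence $\sigma_n^{-1}\nu_n$ converges in outer distribution in $\ell^\infty(\cF_q)$ if and only if
\begin{equation}\tag{A}\label{A}
(\sigma_n)\ \text{is regularly varying with an index }H>1/p
\end{equation}
and, in the case $q<2$, also
\begin{equation}\tag{B}\label{B}
L_n:=\sum_{k\in\ZZ}\EE\min\Big\{1,\Big|\frac{\alpha_{nk}\eta_0}{\sigma_n}\Big|^p\Big\}\to0\quad\text{as }n\to\infty .
\end{equation}
The limit is then the Gaussian process $\nu^H(f)=\int_0^1f\,dB_H$, where $B_H$ is a fractional Brownian motion with Hurst index $H$.
\end{theorem}

Theorem \ref{explicit} below turns (\ref{B}) into explicit conditions. Corollary \ref{twovar} contains the main theorem of \cite{NR19} as a special case.

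Apart from \cite{NR19} and its precursor \cite{NR08} for independent variables, the closest earlier work concerns a single array of weights \cite{ADGK} or indicator weights. The invariance principle with limit $B_H$ goes back to Davydov \cite{Dav}, and the necessity of regular variation to Lamperti \cite{Lam}. For $H>1/2$, Konstantopoulos and Sakhanenko \cite{KS} showed that finite variance is enough in the uniform metric. For $H\le1/2$, Dedecker, Merlev\`ede and Peligrad \cite[Theorem 3.2]{DMP} assume a moment of some order $r>1/H$; they also allow dependent innovations. Extra assumptions cannot be avoided there: see \cite{JN} for $H<1/2$ and \cite{WW,MP} for $H=1/2$. Sufficient conditions in Besov norms were obtained recently in \cite{GS,Men}. To our knowledge, no criterion valid for all filters was known for the classes $\cF_q$.

Section \ref{Notation} fixes notation and states the remaining results. Finite dimensional distributions are treated in Section \ref{Marginals}. Section \ref{Equi} contains the Rosenthal inequality, which is the main new ingredient. Theorem \ref{main} is proved in Section \ref{Proof} and its consequences in Section \ref{Further}. Section \ref{Applications} gives two applications.

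\section{Notation and results}\label{Notation}

Throughout, $1<q<\infty$ and $p^{-1}+q^{-1}=1$. The $q$-variation $v_q(f;[s,t])$ is the supremum of $\sum_i|f(t_i)-f(t_{i-1})|^q$ over the finite partitions of $[s,t]$. We write $v_q(f):=v_q(f;[0,1])$ and norm $\cW_q$ by $\|f\|_{[q]}:=\|f\|_{\sup}+v_q(f)^{1/q}$.

The norm of $\ell^\infty(\cF_q)$ is denoted by $\|\cdot\|$. The dual of $\cW_q$ is a closed subspace of $\ell^\infty(\cF_q)$. A function $y\in L^1[0,1]$ is identified with the functional $y(f):=\int_0^1fy$, so that $\|y\|\le\int_0^1|y|$. For a random variable or random element $Y$ put $\|Y\|_r:=(\EE\|Y\|^r)^{1/r}$. The $\ell^r$-norm of a sequence $w$ is $|w|_r$. Positive constants $C,c$ may change from line to line.

As in \cite{NR19}, convergence in outer distribution $Z_n\wcs Z$ means that $Z$ is Borel measurable with separable range and that $\EE^*h(Z_n)\to\EE h(Z)$ for all bounded continuous $h$. Each $\nu_n$ takes values in a finite dimensional space. For our sequences, therefore, $\wcs$ is ordinary weak convergence in a separable closed subspace, and it implies uniform tightness.

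Subintervals of $(0,1]$ are taken open on the left and closed on the right. Let $\cD_l$, $l\ge0$, be the dyadic intervals of length $2^{-l}$. For a dyadic $J$, the Haar function $h_J$ equals $1$ on the left half of $J$, $-1$ on the right half, and $0$ elsewhere. Let $\Pi_my$ be obtained by averaging $y$ over each $J\in\cD_m$, and let $R_my:=y-\Pi_my$.

Let $B_H$, $0<H\le1$, be the continuous centred Gaussian process with $B_H(0)=0$ and $\EE(B_H(t)-B_H(s))^2=|t-s|^{2H}$. Write $B_H(J)$ for its increment over $J$ and put
$$
W_m:=2^m\sum_{J\in\cD_m}B_H(J)\id_J .
$$
Lemma \ref{norm}(iii) below gives $\|W_{m+1}-W_m\|_p\le C2^{m(1/p-H)}$. Hence for $H>1/p$ the sequence $W_m$ converges almost surely in $\ell^\infty(\cF_q)$. Its limit is, by definition, $\nu^H$. In particular $\nu^{1/2}$ is the isonormal Gaussian process.

\begin{theorem}\label{explicit}
Let $1<q<2$. In {\rm(a)--(c)} assume that the filter satisfies {\rm(\ref{A})}.
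\begin{itemize}
\item[\rm(a)] If $H>1/2$, then {\rm(\ref{B})} holds.
\item[\rm(b)] If $H<1/2$, then {\rm(\ref{B})} holds if and only if $n\PP(|\eta_0|>\sigma_n)\to0$.
\item[\rm(c)] Condition {\rm(\ref{B})} holds for every law of the innovations if and only if
\begin{equation}\label{weak}
\sup_{n\ge1}\,\sup_{t>0}\ t^2\,\#\{k\colon\alpha_{nk}>t\sigma_n\}<\infty .
\end{equation}
\item[\rm(d)] For a given law of the innovations, {\rm(\ref{B})} holds for every filter such that $\sigma_n^2/n$ has a finite positive limit if and only if
\begin{equation}\label{logtail}
t^2(\log t)^2\,\PP(|\eta_0|>t)\to0\quad\text{as }t\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

For a finite or infinite sequence $\psi$ let $\cV(\psi):=\sup\sum_r\big(\sum_{j\in I_r}\psi_j\big)^2$, the supremum being over finite families of disjoint bounded intervals $I_r$ of integers. This is the $2$-variation of the partial sums of $\psi$.

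\begin{corollary}\label{twovar}
If $\cV(\psi)<\infty$, then the series $A_\psi:=\sum_j\psi_j$ converges. If moreover $A_\psi\ne0$, then for every law of the innovations, every $1\le q<2$ and every bounded set $\cF\subset\cW_q$,
$$
n^{-1/2}\nu_n\wcs A_\psi\nu^{1/2}\quad\text{in }\ell^\infty(\cF).
$$
\end{corollary}

Since $\cV(\psi)\le|\psi|_1^2$, this includes \cite[Theorem 1]{NR19}. We also have $\cV(\psi)<\infty$ for the non-summable filters $\psi_j=j^{-\gamma}\cos(j\vartheta)$, $j\ge1$, with $1/2<\gamma\le1$ and $0<\vartheta\le\pi$. The next example shows that the criterion really depends on $q$.

\begin{example}\label{ex}
Let $\gamma_m\to0$. Put $\psi_0=1$ and, for $m\ge0$,
$$
\psi_j=2^{-m}\gamma_m\ \text{ if }2\le2^{-m}j<3,\qquad
\psi_j=-2^{-m}\gamma_m\ \text{ if }3\le2^{-m}j<4,
$$
with $\psi_j=0$ otherwise. Then $\sigma_n^2\sim n$. For $1<q<2$, convergence in $\ell^\infty(\cF_q)$ holds for every law of the innovations if and only if $\sum_m|\gamma_m|^p<\infty$. The partial sums of $\psi$ have bounded $r$-variation when $\sum_m|\gamma_m|^r<\infty$. So in Corollary \ref{twovar} the $2$-variation cannot be replaced by any $r$-variation with $r>2$.
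\end{example}

Finally, let $S_n(t):=S_{\lfloor nt\rfloor}$, $t\in[0,1]$, with $S_0:=0$. The first part of the next statement extends \cite[Theorem 4]{NR19}. The second part replaces the moment assumption of \cite[Theorem 3.2]{DMP}, for i.i.d.\ innovations, by the exact condition.

\begin{corollary}\label{wip}
Under the conditions of Theorem {\rm\ref{main}}, $\sigma_n^{-1}S_n(\cdot)\wcs B_H$ in $\cW_p$. If $(\sigma_n)$ is regularly varying with index $H\in(0,1/2)$, then $\sigma_n^{-1}S_n(\cdot)\wcs B_H$ in the uniform metric if and only if $n\PP(|\eta_0|>\sigma_n)\to0$.
\end{corollary}

For $q=1$ our results give sufficient conditions, because $\cF_1\subset\cF_q$. We do not claim a criterion in that case.

\section{Convergence of finite dimensional distributions}\label{Marginals}

The next lemma rests on the classical argument of Ibragimov \cite{Ibr}.

\begin{lemma}\label{fdd}
We have $\sup_ka_{nk}(1)^2\le4|\psi|_2\sigma_n$. Suppose that $\sigma_n\to\infty$. Then $S_n/\sigma_n\wc N(0,1)$. If in addition $(\sigma_n)$ is regularly varying with index $H\ge0$, then the variables $\sigma_n^{-1}\nu_n(\id_I)$, indexed by intervals $I$, are jointly asymptotically centred normal with limiting variances $|I|^{2H}$.
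\end{lemma}

\begin{proof}
Let $b_k:=a_{nk}(1)$. Then $|b|_2=\sigma_n$ and $b_k-b_{k-1}=\psi_{1-k}-\psi_{n+1-k}$. Hence
$$
\sup_kb_k^2\le\sum_k|b_k-b_{k-1}|\,|b_k+b_{k-1}|\le4|\psi|_2\sigma_n ,
$$
and Lindeberg's theorem gives the second claim.

The variable $\nu_n(\id_I)$ has the law of $S_m$ with $m=n|I|+O(1)$. So the variances converge as stated, and the covariances converge by polarization. By the first claim, $\sup_k|a_{nk}(\id_I)|=o(\sigma_n)$. Lindeberg's theorem and the Cram\'er--Wold device finish the proof.
\end{proof}

\section{Asymptotic equicontinuity}\label{Equi}

\subsection{Properties of the norm}

Let $J_{ni}:=((i-1)/n,i/n]$. To a vector $w\in\RR^n$ we attach the functionals
$$
\mu:=\sum_{i=1}^nw_i\delta_{i/n}\qquad\text{and}\qquad\bar\mu:=n\sum_{i=1}^nw_i\id_{J_{ni}} .
$$

\begin{lemma}\label{norm}
{\rm(i)} We have $\|\mu\|=\|\bar\mu\|$ and $\|\mu-\bar\mu\|\le|w|_p$. Also $\|\Pi_my\|\le\|y\|$ for $y\in L^1[0,1]$.

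{\rm(ii)} Let $y\in L^1[0,1]$ and let $J_1,J_2,\dots$ be disjoint intervals. Then
$$
\Big(\sum_i\|y\id_{J_i}\|^p\Big)^{1/p}\le4\|y\| .
$$
If $y$ vanishes outside $\bigcup_iJ_i$ and has zero integral over each $J_i$, then also
$$
\|y\|\le2\Big(\sum_i\|y\id_{J_i}\|^p\Big)^{1/p}.
$$

{\rm(iii)} For $y\in L^1[0,1]$ and $m\ge0$,
$$
\|R_my\|\le2\sum_{l\ge m}\Big(\sum_{J\in\cD_l}|y(h_J)|^p\Big)^{1/p}.
$$
\end{lemma}

\begin{proof}
(i) For $f\in\cF_q$ and $0<u\le1$ let $f_u$ equal $f((i-1+u)/n)$ on $J_{ni}$, extended to $0$ by continuity. Then $f_u\in\cF_q$, and by convexity $\bar f:=\int_0^1f_u\,du\in\cF_q$. The identities $\mu(f)=\bar\mu(f_1)$ and $\bar\mu(f)=\mu(\bar f)$ give $\|\mu\|=\|\bar\mu\|$. H\"older's inequality gives $|\mu(f_1-f_u)|\le|w|_p$, and we integrate over $u$. For $n=2^m$ we have $\Pi_my(f)=y(\bar f)$.

(ii) Take $f_i\in\cF_q$ and a finite sequence $(c_i)$, and put $g:=\sum_ic_if_i\id_{J_i}$. Fix a partition of $[0,1]$. The increments of $g$ with both end points in the same $J_i$ contribute at most $|c|_q^q$ to the $q$-variation sum. Each $J_i$ contains at most two end points of the remaining increments, so these contribute at most $2^q|c|_q^q$. Hence $\|g\|_{[q]}\le4|c|_q$. The first inequality follows on optimizing $y(g)$ over $(f_i)$ and $(c_i)$.

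For the second, let $f\in\cF_q$ and $J_i=(s,t]$. When integrating against $y\id_{J_i}$ we may replace $f$ by the function that equals $f-f(s)$ on $[s,t]$ and is constant on $[0,s]$ and on $[t,1]$. Its norm is at most $2v_q(f;[s,t])^{1/q}$. Now use H\"older's inequality and the superadditivity of $v_q$.

(iii) The Haar series $R_my=\sum_{l\ge m}\sum_{J\in\cD_l}y(h_J)|J|^{-1}h_J$ converges in $L^1$, and $\||J|^{-1}h_J\|\le1$. Apply (ii) to each level.
\end{proof}

Write $\|w\|:=\|\mu\|$. This number does not change when zeros are added at either end of $w$. Part (ii) therefore gives
\begin{equation}\label{word}
|w_r+\dots+w_s|\le\|(w_r,\dots,w_s)\|\le4\|w\|,\qquad|w|_p\le4\|w\| .
\end{equation}
In this notation $\alpha_{nk}=\|(\psi_{1-k},\dots,\psi_{n-k})\|$. Note that $\sum_k\alpha_{nk}^2\le n^2|\psi|_2^2<\infty$.

\subsection{A two-sided Rosenthal inequality}

Rosenthal's inequality \cite{Ros} states that, for $p>2$ and independent centred real variables,
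$$
\EE\Big|\sum_k\xi_k\Big|^p\le C_p\Big[\Big(\sum_k\EE\xi_k^2\Big)^{p/2}+\sum_k\EE|\xi_k|^p\Big].
$$
Pisier and Zinn \cite{PZ} used such inequalities to characterize the central limit theorem in $L^p$. We prove an analogue for the norm $\|\cdot\|$. Each summand is split by a stopping rule in the manner of Calder\'on and Zygmund \cite{CZ}. The key point is that, by independence, the bad parts of different summands have almost disjoint supports.

\begin{proposition}\label{ros}
Let $p>2$, $\beta>1/p$ and $\tau>0$. Let $V_1,\dots,V_K$ be independent symmetric random elements of $L^1[0,1]$ such that $V_k(1)=0$, $\|V_k\|_p<\infty$ and
\begin{equation}\label{varcond}
\sum_k\EE V_k(h_J)^2\le\tau^2|J|^{2\beta}\quad\text{for every dyadic }J .
\end{equation}
Put $M:=\|\sum_kV_k\|_p$ and $\Sigma:=(\sum_k\|V_k\|_p^p)^{1/p}$. Then
$$
M\le C(\Sigma+\tau)\qquad\text{and}\qquad\Sigma\le C(M+\tau),
$$
where $C$ depends only on $p$ and $\beta$.
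\end{proposition}

\begin{proof}
We may assume that $\tau=1$. Fix $\theta\in(1/p,\beta)$, and then $\lambda\ge1$ so large that
$$
\kappa:=\lambda^{-2}\sum_{l\ge0}2^{-2l(\beta-\theta)}\le33^{-p}.
$$
Call a dyadic interval $J$ \emph{$k$-large} if $|V_k(h_J)|>\lambda|J|^\theta$. Let $\cJ_k$ be the family of maximal $k$-large intervals; they are disjoint. Define
$$
F_{kJ}:=\big(V_k-|J|^{-1}V_k(\id_J)\big)\id_J,\qquad F_k:=\sum_{J\in\cJ_k}F_{kJ},\qquad G_k:=V_k-F_k .
$$

\emph{The good parts.} The $G_k$ are independent and symmetric, and $G_k(1)=0$. If a dyadic interval $I$ lies in a member of $\cJ_k$, then $G_k(h_I)=0$. Otherwise $I$ is not $k$-large and $G_k(h_I)=V_k(h_I)$. In both cases $|G_k(h_I)|\le\min\{|V_k(h_I)|,\lambda|I|^\theta\}$. By (\ref{varcond}) and Rosenthal's inequality,
$$
\sum_k\EE|G_k(h_I)|^p\le\lambda^p|I|^{\theta p},\qquad\EE\Big|\sum_kG_k(h_I)\Big|^p\le C|I|^{\theta p}.
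$$
Lemma \ref{norm}(iii) and Minkowski's inequality now yield
\begin{equation}\label{good}
\Big\|\sum_kG_k\Big\|_p+\Big(\sum_k\|G_k\|_p^p\Big)^{1/p}\le C\sum_{l\ge0}2^{l(1/p-\theta)}\le C .
\end{equation}

\emph{The bad parts.} Let $b^p:=\EE\sum_k\sum_{J\in\cJ_k}\|F_{kJ}\|^p$. By Lemma \ref{norm}(ii),
\begin{equation}\label{bad1}
b/4\le\Big(\sum_k\|F_k\|_p^p\Big)^{1/p}\le2b .
\end{equation}
In particular $b<\infty$, by (\ref{good}).

Write $(j,I)\prec(k,J)$ if $I\supsetneq J$, or if $I=J$ and $j<k$. This is a strict partial order. For every $k$ and every dyadic $J$, let the \emph{depth} $d(k,J)$ be the number of $j\ne k$ for which some $I\in\cJ_j$ satisfies $(j,I)\prec(k,J)$.

Call $(k,J)$ \emph{selected} if $J\in\cJ_k$. The depth of a selected pair equals the number of selected pairs preceding it. Two distinct selected pairs whose intervals meet are comparable, so their depths differ. Thus \emph{selected pairs of the same depth have disjoint intervals}. Let $F^{(d)}$ be the sum of $F_{kJ}$ over the selected pairs of depth $d$, and let $b_d^p$ be the expected sum of the corresponding $\|F_{kJ}\|^p$. Lemma \ref{norm}(ii) gives
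$$
b_d/4\le\|F^{(d)}\|_p\le2b_d .
$$

For fixed $(k,J)$ the depth is independent of $V_k$, and it is a sum of independent indicators. By Chebyshev's inequality and (\ref{varcond}), its mean is at most
$$
\sum_{I\supseteq J}\sum_j\PP(I\text{ is $j$-large})\le\lambda^{-2}\sum_{I\supseteq J}|I|^{2(\beta-\theta)}\le\kappa .
$$
A union bound over sets of $d$ indices gives $\PP(d(k,J)\ge d)\le\kappa^d$. The variable $\|F_{kJ}\|^p\id_{\{J\in\cJ_k\}}$ is a function of $V_k$. Hence $b_d^p\le\kappa^db^p$ for all $d$, and $b_0^p\ge(1-\kappa)b^p$. Consequently
$$
b/8\le\|F^{(0)}\|_p\le2b,\qquad\sum_{d\ge1}\|F^{(d)}\|_p\le2b\sum_{d\ge1}33^{-d}=b/16 .
$$
Since $\sum_kF_k=\sum_dF^{(d)}$, we obtain $b/16\le\|\sum_kF_k\|_p\le3b$. Together with (\ref{good}) and (\ref{bad1}), this proves both inequalities.
\end{proof}

From now on $\phi(x):=\min\{1,|x|^p\}$. Note that $\phi(x+y)\le2^p(\phi(x)+\phi(y))$, that $\phi(tx)\le t^p\phi(x)$ for $t\ge1$, and that $\phi(x)\le x^2$ when $p>2$.

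\begin{corollary}\label{prob}
Let $p>2$ and $\beta>1/p$. For each $n$ let $V_{nk}$, $k\in\ZZ$, be independent symmetric random elements of a finite dimensional subspace of $L^1[0,1]$. Suppose that $V_{nk}(1)=0$, that $\sum_k\EE\|V_{nk}\|^2<\infty$, and that {\rm(\ref{varcond})} holds with $\tau=\tau_n$. Put $V_n:=\sum_kV_{nk}$ and $\Lambda_n:=\sum_k\EE\phi(\|V_{nk}\|)$.
\begin{itemize}
\item[\rm(i)] For every $\e>0$, $\PP(\|V_n\|>\e)\le\Lambda_n+C\e^{-p}(\Lambda_n+\tau_n^p)$.
\item[\rm(ii)] If $\tau_n\to0$ and $\|V_n\|\to0$ in probability, then $\Lambda_n\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
The truncated elements $V'_{nk}:=V_{nk}\id_{\{\|V_{nk}\|\le1\}}$ are symmetric and satisfy (\ref{varcond}), and
$$
\Lambda_n=\sum_k\PP(\|V_{nk}\|>1)+\sum_k\EE\|V'_{nk}\|^p .
$$
Part (i) follows from the first inequality of Proposition \ref{ros}, Fatou's lemma and Markov's inequality.

For (ii), L\'evy's inequality \cite[Proposition 2.3]{LT} gives $\PP(\sup_k\|V_{nk}\|>t)\le2\PP(\|V_n\|>t)\to0$ for each $t>0$. Hence $\EE\sup_k\|V'_{nk}\|^p\to0$ and, by independence, $\sum_k\PP(\|V_{nk}\|>1)\to0$. Choose finite sets $K_n$ outside of which the terms of $\Lambda_n$ add up to at most $1/n$, and put $V'_n:=\sum_{k\in K_n}V'_{nk}$. By symmetry $2V'_n-V_n$ has the law of $V_n$, so $\|V'_n\|\to0$ in probability. The Hoffmann-J{\o}rgensen inequality \cite[Proposition 6.8]{LT} states that
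$$
\EE\|V'_n\|^p\le2\cdot3^p\Big(\EE\max_{k\in K_n}\|V'_{nk}\|^p+t_n^p\Big),
$$
where $t_n:=\inf\{t>0\colon\PP(\|V'_n\|>t)\le(8\cdot3^p)^{-1}\}$. Therefore $\|V'_n\|_p\to0$. The second inequality of Proposition \ref{ros} now gives $\sum_{k\in K_n}\EE\|V'_{nk}\|^p\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof}

With the bar notation of Lemma \ref{norm}, put
$$
y_{nk}:=\sigma_n^{-1}\bar a_{nk},\qquad Y_n:=\sigma_n^{-1}\bar\nu_n=\sum_k\eta_ky_{nk}.
$$
Then $\|y_{nk}\|=\alpha_{nk}/\sigma_n$, so $L_n=\sum_k\EE\phi(\eta_0\|y_{nk}\|)$. Let $(\eta'_k)$ be an independent copy of $(\eta_k)$, and let $\tilde\eta_k:=\eta_k-\eta'_k$. Since $\sigma_{m+n}\le\sigma_m+\sigma_n$, an index of regular variation of $(\sigma_n)$ cannot exceed $1$.

\subsection{Consequences of condition (A)}

\begin{lemma}\label{var}
Assume {\rm(\ref{A})} and fix $\beta\in(1/p,H)$.
\begin{itemize}
\item[\rm(i)] $\sum_ky_{nk}(h_J)^2=\EE Y_n(h_J)^2\le C|J|^{2\beta}$ for all $n$ and all dyadic $J$.
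\item[\rm(ii)] $\|R_mY_n(f)\|_2\le C2^{-m(\beta-1/p)}$ and $\|\nu_n(f)\|_2\le C\sigma_n$ for all $f\in\cF_q$, $m$ and $n$.
\item[\rm(iii)] If $p>2$, then $r_n:=\sum_k\|y_{nk}\|^p\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Potter's bounds \cite[Theorem 1.5.6]{BGT} give $\sigma_m/\sigma_n\le C(m/n)^\beta$ for $1\le m\le n$. An interval $I$ consists of at most $n|I|$ consecutive cells $J_{ni}$ and at most two parts of cells. The full cells contribute at most $C|I|^\beta$ to $\|Y_n(\id_I)\|_2$. Each part contributes at most $\min\{n|I|,1\}\sigma_1/\sigma_n\le C|I|^\beta$. Apply this to the two halves of $J$.

(ii) For $J=(s,t]$ we have $|J|^{-1}|\int fh_J|\le v_q(f;[s,t])^{1/q}$. By H\"older's inequality, the sum of these numbers over $J\in\cD_l$ is at most $2^{l/p}$. The Haar expansion and (i) give the first bound. The second follows from the case $m=0$, because $\|Y_n(1)\|_2=1$ and $\sigma_n^{-1}\nu_n(f)=Y_n(f_1)$, with $f_1\in\cF_q$ as in the proof of Lemma \ref{norm}(i).

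(iii) By Lemma \ref{norm}(iii) and Minkowski's inequality,
$$
r_n^{1/p}\le\Big(\sum_k|y_{nk}(1)|^p\Big)^{1/p}+2\sum_{l\ge0}\Big(\sum_{J\in\cD_l}\sum_k|y_{nk}(h_J)|^p\Big)^{1/p}.
$$
By (i), the $l$th term is at most $C2^{l(1/p-\beta)}$. The first claim of Lemma \ref{fdd} shows that $\sup_k|y_{nk}(\id_I)|\to0$ for each fixed interval $I$. As $p>2$ and the sums of squares are bounded, every term tends to zero. Dominated convergence completes the proof.
\end{proof}

\subsection{Sufficiency}

We first show that, for every $\e>0$,
\begin{equation}\label{equi}
\lim_{m\to\infty}\limsup_{n\to\infty}\PP(\|R_mY_n\|>2\e)=0 .
\end{equation}
If $p\le2$, then Lemmas \ref{norm}(iii) and \ref{var}(i) give $\|R_mY_n\|_p\le C2^{-m(\beta-1/p)}$, which is enough.

Let $p>2$, and put $Y'_n:=\sum_k\eta'_ky_{nk}$. By Lemma \ref{var}(ii), for all large $m$ we have $\PP(|R_mY'_n(f)|\le\e)\ge1/2$, uniformly in $n$ and $f\in\cF_q$. Conditioning on $Y_n$, we obtain
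$$
\PP(\|R_mY_n\|>2\e)\le2\PP(\|R_m(Y_n-Y'_n)\|>\e).
$$
Fix $\beta'\in(1/p,\beta)$ and apply Corollary \ref{prob}(i) to $V_{nk}:=\tilde\eta_kR_my_{nk}$. Their Haar coefficients vanish for $|J|>2^{-m}$. So (\ref{varcond}) holds with exponent $\beta'$ and $\tau=C2^{-m(\beta-\beta')}$. Since $\|R_my_{nk}\|\le2\|y_{nk}\|$, condition (\ref{B}) gives $\Lambda_n\le CL_n\to0$. This proves (\ref{equi}).

For each interval $I$, the variables $Y_n(\id_I)$ and $\sigma_n^{-1}\nu_n(\id_I)$ differ by $O(1/\sigma_n)$ in $L^2$. Hence Lemma \ref{fdd} gives $\Pi_mY_n\wc W_m$ for each $m$. Also $W_m\to\nu^H$ almost surely. By (\ref{equi}) and the standard approximation theorem \cite[Theorem 3.2]{Bil}, $Y_n\wc\nu^H$ in the closure of $L^1[0,1]$ in $\ell^\infty(\cF_q)$, which is separable.

It remains to pass from $Y_n$ to $\sigma_n^{-1}\nu_n$. By Lemma \ref{norm}(i) and (ii),
$$
\|\sigma_n^{-1}\nu_n-Y_n\|\le\Big(\sum_{i=1}^n|Y_n(\id_{J_{ni}})|^p\Big)^{1/p}\le4\|R_mY_n\|+n^{1/p-1}\|\Pi_mY_n\|_{\sup}.
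$$
Letting $n\to\infty$ and then $m\to\infty$, we see that the left side tends to zero in probability. Thus $\sigma_n^{-1}\nu_n\wcs\nu^H$.

\subsection{Necessity of condition (A)}

Suppose that $\sigma_n^{-1}\nu_n\wcs Z$. Then $Z$ is almost surely a bounded linear functional on $\cW_q$. By (\ref{word}), $(\sum_{i\le n}|X_i|^p)^{1/p}\le4\|\nu_n\|$. The left side tends to infinity almost surely by the ergodic theorem, while $\|\nu_n\|/\sigma_n$ is bounded in probability. Hence $\sigma_n\to\infty$.

For $0<t\le1$ the variables $S_{\lfloor nt\rfloor}/\sigma_n$ converge in law, and $S_{\lfloor nt\rfloor}/\sigma_{\lfloor nt\rfloor}\wc N(0,1)$ by Lemma \ref{fdd}. So $\sigma_{\lfloor nt\rfloor}/\sigma_n$ has a finite limit $\rho(t)$. Because $|\sigma_{n+1}-\sigma_n|\le\sigma_1$, also $\sigma_{\lfloor xt\rfloor}/\sigma_{\lfloor x\rfloor}\to\rho(t)$ as $x\to\infty$ through the reals. It follows that $\rho(st)=\rho(s)\rho(t)$. Subadditivity gives $\rho(1/j)\ge1/j$ for all integers $j\ge1$, so $\rho>0$ on $(0,1]$. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $(\sigma_n)$ is regularly varying. Its index $H$ is non-negative, since $\sigma_n\to\infty$.

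Suppose that $H\le1/p$. By Lemma \ref{fdd} and the parallelogram law, $Z(h_J)$ is centred normal with variance $(2^{2-2H}-1)|J|^{2H}$. For an arbitrary choice of signs consider
$$
g:=\sum_{l<m}2^{-l/q}\sum_{J\in\cD_l}\pm h_J .
$$
Clearly $|g|\le C$. Let $0<s<t\le1$, and let $J\in\cD_l$ be the smallest dyadic interval containing $s$ and $t$. Then $|g(t)-g(s)|\le C2^{-l/q}$ if $l<m$, and $g(t)=g(s)$ otherwise. The midpoint of $J$ lies in $[s,t)$, so different increments of a partition give different intervals $J$. Hence $\|g\|_{[q]}\le Cm^{1/q}$. Choosing the signs of the $Z(h_J)$, we get
$$
T_m:=\sum_{l<m}2^{-l/q}\sum_{J\in\cD_l}|Z(h_J)|\le Cm^{1/q}\|Z\| .
$$
On the other hand, $\EE T_m\ge c\sum_{l<m}2^{l(1/p-H)}\ge cm$, and $\|T_m\|_2\le\sqrt{\pi/2}\,\EE T_m$ by Minkowski's inequality. The Paley--Zygmund inequality gives $\PP(\|Z\|\ge cm^{1/p})\ge1/(2\pi)$ for all $m$, which is impossible. Thus (\ref{A}) holds.

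\subsection{Necessity of condition (B)}

Let $p>2$, and suppose again that $\sigma_n^{-1}\nu_n$ converges. Then (\ref{A}) holds, and by Lemma \ref{var}(iii) we can choose $M_n\to\infty$ with $M_n^pr_n\to0$. Put
$$
\xi_{nk}:=\tilde\eta_k\id_{\{|\tilde\eta_k|>M_n\}},\qquad
U_n:=\sigma_n^{-1}\sum_k\xi_{nk}a_{nk},\qquad\tilde Z_n:=\sigma_n^{-1}\sum_k\tilde\eta_ka_{nk},
$$
and note that $e_n:=\EE\xi_{n0}^2\to0$.

The sequence $\tilde Z_n$ is uniformly tight, and $2U_n-\tilde Z_n$ has the law of $\tilde Z_n$. Hence $U_n$ is uniformly tight. By Lemma \ref{var}(ii), $\EE U_n(f)^2\le Ce_n\to0$ for each $f\in\cF_q$. So every weak limit point of $U_n$ is zero, and $\|U_n\|\to0$ in probability.

Put $V_{nk}:=\xi_{nk}R_0y_{nk}$. Lemma \ref{norm}(i) gives $\|\sum_kV_{nk}\|\le2\|U_n\|$, and (\ref{varcond}) holds with $\tau_n^2=Ce_n$. By Corollary \ref{prob}(ii), $\Lambda_n=\sum_k\EE\phi(\|V_{nk}\|)\to0$. We have $\|y_{nk}\|\le\|R_0y_{nk}\|+|y_{nk}(1)|$ and $\sum_ky_{nk}(1)^2=1$. Therefore
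$$
\sum_k\EE\phi(\tilde\eta_0\|y_{nk}\|)\le M_n^pr_n+2^p(\Lambda_n+e_n)\to0 .
$$
Finally, $\PP(|\eta'_0|\le2)\ge3/4$ implies that $\EE\phi(t\eta_0)\le C(\EE\phi(t\tilde\eta_0)+t^p)$ for all $t\ge0$. Take $t=\|y_{nk}\|$ and sum over $k$. Since $r_n\to0$, we get $L_n\to0$. Theorem \ref{main} is proved.\qed

\section{Proofs of Theorem \ref{explicit} and of the corollaries}\label{Further}

Unless stated otherwise, $p>2$ in this section.

\begin{lemma}\label{alpha}
Let $D_n:=\sum_{1\le2^j\le n}2^{-j/2}\sigma_{2^j}$. Then $\sum_k\alpha_{nk}^2\le CnD_n^2$ and $\sup_k\alpha_{nk}\le CD_n$.
\end{lemma}

\begin{proof}
Let $n=2^m$. For $J\in\cD_l$, the coefficient $\bar a_{nk}(h_J)$ vanishes if $l\ge m$, and $\sum_k\bar a_{nk}(h_J)^2\le4\sigma_{2^{m-l-1}}^2$ if $l<m$. Lemma \ref{norm}(iii), the bound $|\cdot|_p\le|\cdot|_2$ and Minkowski's inequality give
$$
\Big(\sum_k\alpha_{nk}^2\Big)^{1/2}\le\sigma_n+4\sum_{l<m}2^{l/2}\sigma_{2^{m-l-1}}\le C\sqrt nD_n .
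$$
For general $n$, pass to the next power of $2$ by (\ref{word}), and note that $D_{2n}\le CD_n$. Again by (\ref{word}), $\alpha_{nk}\le4\alpha_{2n,k+r}$ for $0\le r\le n$. So the second bound follows from the first.
\end{proof}

Let $\omega(t):=\sup_{s\ge t}s^2\EE\phi(\eta_0/s)$. By dominated convergence, $\omega(t)\to0$ as $t\to\infty$. Clearly
\begin{equation}\label{Ln}
L_n\le\omega\Big(\frac{\sigma_n}{\sup_k\alpha_{nk}}\Big)\,\sigma_n^{-2}\sum_k\alpha_{nk}^2 .
\end{equation}
Under (\ref{A}) the argument of $\omega$ tends to infinity, by Lemma \ref{var}(iii). Thus
\begin{equation}\label{easy}
\text{(\ref{A}) and }\sum_k\alpha_{nk}^2=O(\sigma_n^2)\text{ together imply (\ref{B}).}
\end{equation}
Next, suppose that $\PP(|\eta_0|>t)=o(u(t))$, where $u$ is regularly varying with an index larger than $-p$. Karamata's theorem then gives
\begin{equation}\label{kar}
\EE\phi(\eta_0/t)=pt^{-p}\int_0^ts^{p-1}\PP(|\eta_0|>s)\,ds=o(u(t)).
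\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit}]
(a) Potter's bounds give $D_n=O(\sigma_n/\sqrt n)$. Apply Lemma \ref{alpha} and (\ref{easy}).

(b) Fix $j$ with $\psi_j\ne0$. By (\ref{word}), $\alpha_{nk}\ge|\psi_j|/4$ for at least $n$ values of $k$. Hence $L_n\ge cn\PP(|\eta_0|>\sigma_n)$, which proves necessity.

Conversely, let $1/u$ be an asymptotic inverse of $(\sigma_n)$ \cite[Theorem 1.5.12]{BGT}. Then $u(\sigma_n)\sim1/n$, and $u$ is regularly varying with index $-1/H\in(-p,-2)$. The hypothesis means that $\PP(|\eta_0|>t)=o(u(t))$. By (\ref{kar}), $\omega(t)=o(t^2u(t))$. As $H<1/2$, the sequence $D_n$ is bounded. So Lemma \ref{alpha} and (\ref{Ln}) give $L_n\le Cn\sigma_n^{-2}\omega(c\sigma_n)\to0$.

(c) If (\ref{weak}) holds, then for $x\ne0$
$$
\sum_k\phi(x\alpha_{nk}/\sigma_n)=\int_0^1ps^{p-1}\#\{k\colon\alpha_{nk}>s\sigma_n/|x|\}\,ds\le Cx^2 .
$$
The left side is also at most $|x|^pr_n$, which tends to zero. Dominated convergence gives (\ref{B}).

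If (\ref{weak}) fails, choose $n_j$ and $t_j$ so that $N_j:=\#\{k\colon\alpha_{n_jk}>t_j\sigma_{n_j}\}$ satisfies $t_j^2N_j\ge4^j$. Then $n_j\to\infty$, because $\sum_k\alpha_{nk}^2<\infty$ for each $n$. Also $t_j^p\le\sup_nr_n<\infty$, so $c_0^{-1}:=\sum_jN_j^{-1}<\infty$. Let $\xi$ be a symmetric variable such that $|\xi|$ has the law $c_0\sum_jN_j^{-1}\delta_{1/t_j}$. Then $\EE\xi^2\le c_0\sum_j4^{-j}<\infty$, while
$$
\sum_k\EE\phi(\xi\alpha_{n_jk}/\sigma_{n_j})\ge c_0\quad\text{for every }j .
$$
So (\ref{B}) fails for innovations distributed as $\xi/\|\xi\|_2$.

(d) Assume (\ref{logtail}). By (\ref{kar}), $\omega(t)=o((\log t)^{-2})$. If $\sigma_n^2/n$ has a finite positive limit, then $D_n=O(\log n)$. Hence Lemma \ref{alpha} and (\ref{Ln}) give
$$
L_n\le C(\log n)^2\,\omega(c\sqrt n/\log n)\to0 .
$$

For the converse take the kernel of the discrete Hilbert transform,
$$
\psi_j=\frac1{\pi(j+1/2)},\qquad j\in\ZZ .
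$$
We have $\sum_j\psi_j^2=1$, and $\sum_j\psi_j\psi_{j+m}=(\pi m)^{-1}\sum_j(\psi_j-\psi_{j+m})=0$ for $m\ne0$. So the $X_i$ are uncorrelated and $\sigma_n^2=n$. For $1\le k\le n/2$, (\ref{word}) gives $4\alpha_{nk}\ge\sum_{0\le j\le n/2}\psi_j\ge c\log n$. Therefore (\ref{B}) implies that $n\PP(|\eta_0|>\sqrt n/\log n)\to0$, which is equivalent to (\ref{logtail}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{twovar}]
The map $\cV^{1/2}$ is a norm. Let $\psi^{(K)}$ be $\psi$ with the entries $|j|\le K$ replaced by zeros. Then $\cV(\psi^{(K)})\to0$. Otherwise, on one of the half-lines, there would be infinitely many mutually disjoint finite families of intervals, each contributing a fixed amount to $\cV(\psi)$. In particular the series $A_\psi$ converges.

Let $w_{nk}:=(\psi_{1-k},\dots,\psi_{n-k})$. For $k$ in a fixed residue class modulo $n$ these vectors occupy disjoint positions in $\psi$. Hence
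$$
\sigma_n^2\le\sum_k\cV(w_{nk})\le n\cV(\psi).
$$
Applied to $\psi^{(K)}$, this reduces the relation $\sigma_n^2/n\to A_\psi^2$ to finitely supported filters, for which it is clear. So (\ref{A}) holds with $H=1/2$ whenever $1<q<2$.

Since $1/2+1/q>1$, the Love--Young inequality \cite{You} gives $\|w\|\le C_q\cV(w)^{1/2}$ for all finite sequences $w$. Thus $\sum_k\alpha_{nk}^2=O(n)$, and (\ref{B}) follows from (\ref{easy}). Theorem \ref{main} gives the claim for $\cF_q$. Every bounded subset of $\cW_q$, or of $\cW_1$, lies in a multiple of $\cF_q$, so the general case follows by the continuous mapping theorem.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex}]
Call $(\psi_j)_{2^{m+1}\le j<2^{m+2}}$ the $m$th block. Its sum is zero and, by (\ref{word}), its norm lies between $|\gamma_m|/4$ and $2|\gamma_m|$. It contributes to $a_{nk}(1)$ for only $O(2^m)$ values of $k$, each time at most $|\gamma_m|\min\{1,n2^{-m}\}$. Therefore
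$$
|\sigma_n-\sqrt n|\le C\sum_m|\gamma_m|\min\{2^{m/2},n2^{-m/2}\}=o(\sqrt n).
$$

Suppose that $|\gamma|_p<\infty$. By Lemma \ref{norm}(ii) and (\ref{word}), the entry $\psi_0$ and the blocks with $2^m\le n$ together contribute at most $C(1+|\gamma|_p)$ to $\alpha_{nk}$. They do so for $O(n)$ values of $k$. A block with $2^m>n$ contributes at most $n2^{-m}|\gamma_m|$, for $O(2^m)$ values of $k$. Minkowski's inequality gives $\sum_k\alpha_{nk}^2=O(n)$, and (\ref{easy}) applies.

Conversely, for $1\le k\le n/2$, Lemma \ref{norm}(ii) gives $\alpha_{nk}^p\ge c\sum_{2^{m+3}\le n}|\gamma_m|^p$. If $|\gamma|_p=\infty$, then (\ref{weak}) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wip}]
In the first claim $1<p<\infty$. By \cite[Theorem 6]{NR19}, the linear map $T\mu(t):=\mu(\id_{[0,t]})$ on the dual of $\cW_q$ satisfies $\|T\mu\|_{[p]}\le5\|\mu\|$. We have $T\nu_n=S_n(\cdot)$. Also $T\nu^H=B_H$, because $TW_m$ is the dyadic polygonal interpolation of $B_H$. The continuous mapping theorem gives the first claim.

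Sufficiency in the second claim follows from the first claim and Theorem \ref{explicit}(b), with any $p>1/H$. Conversely, convergence to a continuous process implies that $\max_{i\le n}|X_i|/\sigma_n\to0$ in probability. The same then holds for the linear process with innovations $\tilde\eta_k$. L\'evy's inequality in $\ell^\infty_n$ shows that $\sup_k(|\tilde\eta_k|\max_{i\le n}|\psi_{i-k}|)/\sigma_n\to0$ in probability. Since $\psi\ne0$, independence gives $n\PP(|\tilde\eta_0|>\sigma_n/2)\to0$. Finally, $\PP(|\eta_0|>t+2)\le\frac43\PP(|\tilde\eta_0|>t)$.
\end{proof}

\section{Applications}\label{Applications}

We return to the two models considered in \cite[Section 7]{NR19}, now with errors given by an arbitrary linear process.

\subsection{Regression model}

Let the observations be $Z_{nj}=\vartheta f(j/n)+X_j$, $j=1,\dots,n$, and let $\hat\vartheta_n(f)$ be a least squares estimator of $\vartheta$. The normal equation reads
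$$
\big(\hat\vartheta_n(f)-\vartheta\big)\sum_{j=1}^nf^2(j/n)=\nu_n(f).
$$
So the left side, divided by $\sigma_n$, converges in outer distribution in $\ell^\infty(\cF_q)$ exactly under the conditions of Theorem \ref{main}. Uncorrelated errors are not enough for this. For the filter used in the proof of Theorem \ref{explicit}(d), and $1<q<2$, convergence holds if and only if (\ref{logtail}) does.

\subsection{Change point model}

Let $Z_{nj}=\mu_{nj}+X_j$, $j=1,\dots,n$. The statistic proposed in \cite{NR19} for testing the hypothesis $\mu_{n1}=\dots=\mu_{nn}=0$ is
$$
T_n:=\max\Big\{\Big(\sum_{r=1}^d\Big|\sum_{k_{r-1}<j\le k_r}Z_{nj}\Big|^p\Big)^{1/p}\colon\ 0=k_0<\dots<k_d=n,\ d\ge1\Big\}.
$$

\begin{corollary}
Assume the conditions of Theorem {\rm\ref{main}}. Under the null hypothesis, $T_n/\sigma_n\wc v_p(B_H)^{1/p}$. If instead $\sigma_n^{-1}\max_{r\le s}|\mu_{nr}+\dots+\mu_{ns}|\to\infty$, then $T_n/\sigma_n\to\infty$ in probability.
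\end{corollary}

\begin{proof}
Under the null hypothesis $T_n=v_p(S_n(\cdot))^{1/p}$, so Corollary \ref{wip} applies. In general, $T_n\ge\max_{r\le s}|\mu_{nr}+\dots+\mu_{ns}|-v_p(S_n(\cdot))^{1/p}$.
\end{proof}

\end{document}
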